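# Recognising 3-Pfaffian hypergraphs and counting the spanning trees of triple systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodall and de Mier proved that recognising 3-Pfaffian 3-graphs is in co-NP. We show that it is co-NP-complete, even for tripartite partial Steiner triple systems of maximum degree 3. For maximum degree 2 we give a structural characterisation and a polynomial algorithm. When a bounded number of vertices meets all cycles, the problem is equivalent to recognising Pfaffian graphs. We also replace their lower bound $\Omega((n/6)^{n/12})$ by an asymptotic formula: every Steiner triple system of order $n$ has $(\sqrt2+o(1))(n/e)^{(n-3)/2}$ spanning trees.

## 1. Introduction

A *3-graph* $H=(V,\Delta)$ is a 3-uniform hypergraph. A *cycle* is a closed alternating sequence of $\ell\ge2$ distinct vertices and $\ell$ distinct triples, in which each triple contains the two vertices next to it. A *forest* has no cycle, and a *tree* is a connected forest. Let $\tau(H)$ be the number of spanning trees of $H$.

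An *orientation* chooses a cyclic order on each triple. It gives each spanning tree a sign, and Masbaum and Vaintrob [MV] proved that the sum of the signs is a Pfaffian. The orientation is *3-Pfaffian* if all the signs agree, in which case the Pfaffian computes $\tau(H)$. We consider two problems.

- **Recognition:** is $H$ *3-Pfaffian*, that is, does it have a 3-Pfaffian orientation?
- **Verification:** is a given orientation of $H$ 3-Pfaffian?

### Previous results

Goodall and de Mier [GM] proved the following (we use the numbering of the arXiv version).

1. Recognition is in co-NP (Theorem 4.12). They left open whether it is polynomial, and whether it is equivalent to Verification.
2. Recognition reduces to recognising Pfaffian graphs in three classes. These are the 1-suspensions and the 2-suspensions of graphs (Theorems 4.7 and 5.11), and the partial Steiner triple systems in which the triples avoiding some vertex form a forest (Theorem 6.2).
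3. A Steiner triple system of order $n$ has $\Omega((n/6)^{n/12})$ spanning trees (Theorem 3.4).

I know of no later improvement of these results. Matoya and Oki [MO] placed 3-Pfaffian orientations in their framework of Pfaffian matroid parities. For graphs, the analogues of the two problems are equivalent [VY]. They are polynomial for bipartite graphs [RST, Mc], and a recent preprint of Pant and Singh [PS] puts them in coRP for all graphs.

### New results

**Theorem 1.** *Recognition and Verification are co-NP-complete, even for tripartite partial Steiner triple systems of maximum degree at most 3.*

This answers both questions in item 1. In view of [PS], the problem is strictly harder for 3-graphs than for graphs unless NP = RP. The degree bound is best possible unless P = NP:

**Theorem 2.** *Let $H$ have maximum degree at most 2, $2N+1$ vertices, $N+g$ triples and at least one spanning tree. Then $\tau(H)\ge2^g$, and the following are equivalent.*

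*(a) $H$ is 3-Pfaffian.*

*(b) $\tau(H)=2^g$.*

*(c) There are $g$ disjoint pairs of triples such that the spanning trees are exactly the sets obtained from $\Delta$ by deleting one triple from each pair.*

*Recognition and Verification are polynomial for maximum degree at most 2.*

Let $\mathcal H_k$ be the class of 3-graphs having a set of at most $k$ vertices such that the triples disjoint from that set form a forest. All three classes in item 2 lie in $\mathcal H_2$.

**Theorem 3.** *For every fixed $k\ge1$, Recognition and Verification on $\mathcal H_k$ are polynomial-time equivalent to recognising Pfaffian graphs.*

By [PS], both problems are therefore in coRP on $\mathcal H_k$. None of our proofs uses [PS].

**Theorem 4.** *Let $n$ be odd, and let $H$ be a 3-graph on $n$ vertices in which every pair lies in exactly $\lambda\ge1$ triples. Then, with an absolute implied constant,*
$$\tau(H)=\bigl(1+O(n^{-1/5})\bigr)\,e^{1+1/(2\lambda)}\,\lambda^{(n-1)/2}\,\frac{(n-2)!!}{n}.$$
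*In particular, every Steiner triple system of order $n$ has $\bigl(\sqrt2+O(n^{-1/5})\bigr)(n/e)^{(n-3)/2}$ spanning trees.*

Problem 7.2 of [GM] asks for such bounds when every pair lies in *at least* $\lambda$ triples. We treat only the case of equality.

## 2. Preliminaries

Let $|V|=2N+1$, since otherwise there is no spanning tree.

**Signs.** A spanning tree $T$ can be grown from any vertex $v$ by successively attaching oriented triples $(z_i,x_i,y_i)$, where $z_i$ is old and $x_i,y_i$ are new. Then $\operatorname{sgn}(T)$ is the sign of the ordering
$$v,x_1,y_1,\dots,x_N,y_N \tag{1}$$
relative to a reference ordering of $V$. This agrees with the definition by products of 3-cycles in [MV, GM], because multiplying a cyclic permutation by $(z_i\,x_i\,y_i)$ inserts the block $x_i,y_i$ next to $z_i$. Reversing a triple changes the sign of exactly the trees that contain it.

In the exterior algebra of the rational vector space with basis $V$, put
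$$[a,b,c]=(b-a)\wedge(c-a)=a\wedge b+b\wedge c+c\wedge a .$$
Let $\mathrm{vol}$ be the product of the vertices in the reference order. For every set $T$ of $N$ oriented triples and every $v\in V$,
$$v\wedge\bigwedge_{t\in T}[t]=\begin{cases}\operatorname{sgn}(T)\,\mathrm{vol}&\text{if $T$ is a spanning tree,}\\0&\text{otherwise.}\end{cases}\tag{2}$$
This is a form of the theorem of [MV]. For a tree, replace $[z_i,x_i,y_i]$ by $x_i\wedge y_i$ for $i=1,2,\dots$ in turn. Otherwise $T$ has a cycle, and the differences of its consecutive vertices are factors of the product that sum to zero.

**Pointed matchings.** A *pointed matching* of $W\subseteq V$ is a partition of $W$ into pairs, together with a *pointer* $z\in V$ for each pair $xy$ such that $xyz\in\Delta$. For $x\in W$, let $\phi(x)$ be the pointer of the pair containing $x$. The pointed matching is *acyclic* if the map $\phi:W\to V$ has no cycle. Part (a) below is essentially in [HR] and [GM, Lemma 3.2].

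**Lemma 5.** *(a) Let $B$ be a tree in $H$, possibly a single vertex. The spanning trees containing $B$ correspond bijectively to the acyclic pointed matchings of $V\setminus V(B)$.*

*(b) Let $x_1,\dots,x_\ell$ be a cycle of $\phi$, and let $y_i$ be the partner of $x_i$. Then $\ell\ge2$ and the $2\ell$ vertices $x_i,y_i$ are distinct. Different cycles of $\phi$ give disjoint sets of such vertices.*

*Proof.* (a) Given the spanning tree, take in each triple outside $B$ the vertex nearest to $B$ as pointer, and pair the other two. Conversely, given an acyclic pointed matching, attach its triples to $B$ in order of the number of iterations of $\phi$ needed to reach $V(B)$. These constructions are mutually inverse.

(b) The map $\phi$ has no fixed point and is injective on its periodic points. Partners have the same image, so each pair contains at most one periodic point. ∎

## 3. Proof of Theorem 1

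Recognition is in co-NP by [GM]. For Verification, two trees of opposite signs certify a negative answer.

Let $D$ be a digraph with distinct vertices $a_1,a_2,b_1,b_2$. A *crossing* is a pair of vertex-disjoint directed paths, from $a_1$ to $b_2$ and from $a_2$ to $b_1$. Deciding whether a crossing exists is NP-complete [FHW]. We make the sign of a tree record how the terminals are linked, as the sign of a forest does in the all minors matrix-tree theorem [Ch].

### The construction

Delete loops, repeated arcs, arcs entering $a_1$ or $a_2$, and arcs leaving $b_1$ or $b_2$. Add the arcs $a_1b_1$ and $a_2b_2$ if they are absent. Then delete all vertices that cannot reach $\{b_1,b_2\}$. None of this affects the existence of a crossing.

Put $X=V(D)\setminus\{b_1,b_2\}$. A *routing* is a map $f$ that chooses an out-neighbour of each $x\in X$ and has no cycle. Iterating $f$ from any vertex $c$ ends at a vertex $f^\infty(c)\in\{b_1,b_2\}$.

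Any two disjoint paths ending at $b_1$ and $b_2$ extend to a routing. Indeed, as long as some vertex is not yet routed, one such vertex has an arc into the routed set. So there is a routing $h$ with $h(a_1)=b_1$ and $h(a_2)=b_2$. Moreover, $D$ has a crossing if and only if some routing $f$ satisfies
$$f^\infty(a_1)=b_2,\qquad f^\infty(a_2)=b_1. \tag{3}$$

Let $H(D)$ have vertex set $V(D)\cup\{x':x\in X\}\cup\{r,r_1,r_2\}$ and the following oriented triples:

- $(y,x,x')$ for every arc $xy$ of $D$;
- $(r,a_i,r_i)$ and $(r,b_i,r_i)$ for $i=1,2$.

Here $N=|X|+2$, and each triple contains exactly one of the $N$ vertices $x',r_1,r_2$. A spanning tree covers all of these with $N$ triples. It therefore has the form
$$T(f,c_1,c_2)=\{(f(x),x,x'):x\in X\}\cup\{(r,c_1,r_1),(r,c_2,r_2)\},\qquad c_i\in\{a_i,b_i\}.$$
The map $f$ must be a routing, since a cycle of $f$ gives a cycle of triples.

For a routing $f$, the product (2) with $v=r$ is
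$$r\wedge c_1\wedge r_1\wedge c_2\wedge r_2\wedge\bigwedge_{x\in X}(x-f(x))\wedge(x'-x).$$
The vector $c_i-f^\infty(c_i)$ is a sum of factors $x-f(x)$, so we may replace $c_i$ by $f^\infty(c_i)$. The product vanishes if $f^\infty(c_1)=f^\infty(c_2)$. Otherwise $b_1$ and $b_2$ are both factors. We may then replace each $(x-f(x))\wedge(x'-x)$ by $x\wedge x'$, in order of increasing distance from $\{b_1,b_2\}$ along $f$.

Take $\mathrm{vol}=r\wedge b_1\wedge r_1\wedge b_2\wedge r_2\wedge\bigwedge_x x\wedge x'$. We have shown that $T(f,c_1,c_2)$ is

- a positive spanning tree if $(f^\infty(c_1),f^\infty(c_2))=(b_1,b_2)$;
- a negative spanning tree if $(f^\infty(c_1),f^\infty(c_2))=(b_2,b_1)$;
- not a spanning tree otherwise.

A negative tree requires $c_1=a_1$, $c_2=a_2$ and (3). So if $D$ has no crossing, the given orientation is 3-Pfaffian.

If $D$ has a crossing, choose $f$ satisfying (3). The four spanning trees
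$$T(f,a_1,a_2),\quad T(f,b_1,b_2),\quad T(h,a_1,a_2),\quad T(h,b_1,b_2)$$
have signs $-,+,+,+$. Every triple lies in an even number of them, so the product of their signs is $-1$ under every orientation. Hence $H(D)$ is not 3-Pfaffian. Both problems are therefore co-NP-hard.

### The restrictions

To *split* a vertex $u$, add new vertices $u^*$ and $z$, replace $u$ by $u^*$ in some of its triples, and add the triple $(u,u^*,z)$. Every spanning tree contains the new triple, since it must cover $z$. The factor $u^*-u$ of $[u,u^*,z]$ lets us substitute $u$ for $u^*$ in all the other factors of (2). So splitting gives a sign-preserving bijection of spanning trees, up to one global sign. It preserves the answers to both problems.

By repeated splitting, replace each vertex $u$ of degree $d$ by a chain $u_1,m_1,u_2,\dots,m_{d-1},u_d$. Consecutive vertices of the chain lie in a new triple whose third vertex has degree 1, and each $u_i$ lies in one original triple. All degrees are now at most 3, and any two triples share at most one vertex.

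The original triples are now disjoint, so we can colour the vertices of each with three different colours. Give $m_i$ a colour different from those of $u_i$ and $u_{i+1}$. Give the third vertex of each new triple the colour missing from that triple. This is a tripartition. ∎

Problem 7.3 of [GM] asks for a forbidden-subgraph characterisation of tripartite 3-Pfaffian 3-graphs. Our reduction shows that even a single obstruction can be hard to detect. A *minor* is obtained by deleting and contracting triples, and minors of 3-Pfaffian 3-graphs are 3-Pfaffian [GM, §4.2].

**Corollary 6.** *There is a 3-graph $F$ with nine vertices and eight triples such that testing for a minor isomorphic to $F$ is NP-complete.*

*Proof.* Membership in NP is clear. Let $F=H(D_0)$, where $D_0$ consists of the four arcs $a_ib_j$. Since $F$ is not 3-Pfaffian, $H(D)$ has no such minor when $D$ has no crossing.

Conversely, suppose $f$ satisfies (3). Keep only the triples $(f(x),x,x')$, the two triples $(b_i,a_i,a_i')$ and the four triples at $r$. Contracting $(f(x),x,x')$ for all $x\ne a_1,a_2$ gives $F$. ∎

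## 4. Proof of Theorem 2

The following lemma is proved using the flips of triangulated surfaces (see [FST]). Related powers of two appear in Kontsevich's work on ribbon graphs [Ko].

**Lemma 7.** *Let $|V|=2N+1$. Take a list of $m$ cyclically ordered triples of elements of $V$, with repeated entries allowed, in which every element occurs at most twice in total. Put $\Omega=\sum_t[t]$, and define $\Phi$ by $v\wedge\Omega^N/N!=\Phi\,\mathrm{vol}$. Then $\Phi\in\{0,\pm2^{m-N}\}$.*

The number $\Phi$ does not depend on $v\in V$, because $\Omega^N$ lies in the top exterior power of the hyperplane of vectors with coordinate sum zero. For a 3-graph, (2) shows that $\Phi=\sum_T\operatorname{sgn}(T)$.

*Proof.* If some triple is $(a,e,e)$, then $e$ does not occur in $a\wedge\Omega^N$, so $\Phi=0$. Assume that each triple has distinct entries. If there is no cycle, then either $m<N$ and $\Phi=0$, or $m=N$ and $\Phi=\pm1$. For the remaining lists we use induction on $m$ and, for fixed $m$, on the length $\ell$ of a shortest cycle.

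Suppose $\ell=2$, and let $e,f$ be the vertices of the cycle. The sum $\Omega'$ over the other triples involves neither $e$ nor $f$. The two triples of the cycle contribute either
$$[a,e,f]+[b,f,e]=(a-b)\wedge(e-f)\qquad\text{or}\qquad[a,e,f]+[b,e,f]=2\left[\tfrac{a+b}2,e,f\right].$$
In the first case, $a\wedge\Omega^N$ involves $e$ and $f$ only through $e-f$, so it vanishes. In the second case $\Phi=\pm2\Phi'$, where $\Phi'$ is defined by $\Omega'$ on $V\setminus\{e,f\}$. By induction, $\Phi'\in\{0,\pm2^{m-N-1}\}$.

Now suppose $\ell\ge3$. A *flip* at $e$ replaces the triples $(a,b,e),(c,d,e)$ by $(b,c,e),(d,a,e)$. It preserves the number of occurrences of each element. Expanding gives
$$[b,c,e']+[d,a,e']=[a,b,e]+[c,d,e],\qquad\text{where }e'=a+c-e.$$
The substitution $e\mapsto e'$ has determinant $-1$, so a flip preserves $|\Phi|$.

Traverse a shortest cycle, and let $p,e,q$ be consecutive vertices on it. The triple between $p$ and $e$ has the form $(a,p,e)$ or $(p,a,e)$. Call it *forward* or *backward*, respectively. The next triple is $(q,b,e)$ if forward and $(b,q,e)$ if backward.

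If these two triples have the same direction, the flip at $e$ creates a triple containing $p$ and $q$, which shortens the cycle. If they are forward and backward, in that order, the flip gives $(p,b,e),(q,a,e)$, which are backward and forward. So if the directions alternate around the cycle, one flip creates two consecutive forward triples. In every case at most two flips give a shorter cycle, and the induction is complete. ∎

*Proof of Theorem 2.* Fix an orientation. Reversing a set $Y$ of triples gives the signed sum
$$\Phi_Y=\sum_T\operatorname{sgn}(T)(-1)^{|T\cap Y|}.$$
These sums are the Fourier coefficients of a nonzero function on $\mathbb F_2^\Delta$, so they do not all vanish. By Lemma 7, $\max_Y|\Phi_Y|=2^g$. Hence $\tau(H)\ge2^g$, and (a) is equivalent to (b). Clearly (c) implies (b).

Assume (a) and (b), and start from a 3-Pfaffian orientation. Let $\mathcal A\subseteq\mathbb F_2^\Delta$ be the set of complements of spanning trees. By Lemma 7, each linear form is either constant or balanced on $\mathcal A$. Thus the uniform distributions on $\mathcal A$ and on its affine hull have the same Fourier transform. So $\mathcal A$ is an affine subspace.

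For $t\in\Delta$, consider the function $\chi_t(x)=(-1)^{x_t}$ on $\mathcal A$. After choosing an origin in $\mathcal A$, it is a character up to sign. Every member of $\mathcal A$ has weight $g$, so $\sum_t\chi_t$ is constant. By linear independence of characters, the nonconstant $\chi_t$ can be grouped into pairs with $\chi_{t'}=-\chi_t$.

Suppose there are $k$ pairs. Each member of $\mathcal A$ contains exactly one triple from each pair, so $k\le g$. It is determined by these choices, so $2^g\le2^k$. Hence $k=g$, which proves (c).

For the algorithm, recall that the existence of a spanning tree can be tested in polynomial time [L80]. If there is none, both answers are yes. Otherwise, form the graph whose vertices are the triples $t$ such that $H\setminus t$ has a spanning tree. Join $t$ and $t'$ when $H\setminus\{t,t'\}$ has none.

If (c) holds, this graph is a perfect matching on $2g$ vertices. Conversely, if it is such a matching, then $\tau(H)\le2^g$, so (b) holds. This solves Recognition. A given orientation is 3-Pfaffian if and only if (b) holds and its Pfaffian $\Phi$ is nonzero, which solves Verification. ∎

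## 5. Proof of Theorem 3

We adapt the linear-algebra method of [VY]. It rests on a theorem of Lovász [L87]: in polynomial time one can find perfect matchings of a graph whose incidence vectors form a basis of the $\mathbb F_2$-span of all its perfect matchings. Parallel edges cause no difficulty, since each edge can be replaced by a path of length three.

Let $H\in\mathcal H_k$. By exhaustive search, find a nonempty set $U$ of at most $k$ vertices such that the triples avoiding $U$ form a forest. Fix $u_0\in U$. A *skeleton* is a tree in $H$ that is a union of paths from $u_0$ to the other vertices of $U$. If $|U|=1$, the only skeleton is the vertex $u_0$. Every spanning tree contains a skeleton.

Each vertex lies in at most two triples of a path in a tree. So at most $2k$ triples of such a path meet $U$. The other triples form at most $2k+1$ paths in the forest, each determined by its ends. For fixed $k$ we can therefore list all skeletons in polynomial time.

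For a skeleton $B$, let $G_B$ be the multigraph on $V\setminus V(B)$ with one edge between $x$ and $y$ for each triple containing both. Its perfect matchings are the pointed matchings of $V\setminus V(B)$. They are all acyclic, since by Lemma 5(b) a cycle of $\phi$ would give a cycle of triples avoiding $U$. By Lemma 5(a), they correspond to the spanning trees containing $B$.

An orientation $\omega$ of $H$ induces one of $G_B$: direct the edge from $x$ to $y$ when its triple is $(z,x,y)$. Growing $B$ first in (1) shows that the sign of a tree equals the usual sign of its perfect matching, times a factor depending only on $B$ and $\omega$.

Discard the skeletons for which $G_B$ has no perfect matching. For each remaining $B$, compute a basis $\mathcal M_B$ by Lovász's theorem. (If $G_B$ has no vertices, let $\mathcal M_B$ consist of the empty matching.) Every perfect matching of $G_B$ is a sum of an *odd* number of members of $\mathcal M_B$, as one sees by counting the edges at one vertex. Let $\mathcal T_0$ be the set of trees corresponding to the members of all the $\mathcal M_B$.

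**Claim.** *An orientation $\omega$ is 3-Pfaffian if and only if (i) every $G_B$ is Pfaffian, and (ii) all trees in $\mathcal T_0$ have the same sign under $\omega$.*

Necessity is clear. For sufficiency, let $Y$ be the set of edges on which the induced orientation of $G_B$ differs from some Pfaffian orientation. By (ii), $|M\cap Y|$ has the same parity for all $M\in\mathcal M_B$. It therefore has that parity for all perfect matchings $M$ of $G_B$. So all trees containing $B$ have the same sign, and by (ii) this sign does not depend on $B$. This proves the claim.

Condition (ii) is a system of polynomially many linear equations over $\mathbb F_2$ in the orientations of the triples. For Recognition, test whether the system is solvable. For Verification, test whether the given orientation satisfies it. If the test fails, output the non-Pfaffian graph $K_{3,3}$. Otherwise output the disjoint union of the $G_B$, which is Pfaffian exactly when (i) holds.

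This reduces both problems to recognising Pfaffian graphs. The converse reductions follow from [GM, Theorem 4.7] and [VY], because 1-suspensions lie in $\mathcal H_1$. ∎

## 6. Proof of Theorem 4

We may assume that $n$ is large. All implied constants are absolute. Put
$$\varepsilon=n^{-1/5},\qquad\kappa=e^{1+1/(2\lambda)}.$$
Let $w(x,y,z)=1/\lambda$ if $xyz\in\Delta$, and $w(x,y,z)=0$ otherwise. Then $w$ is symmetric, it vanishes when two arguments coincide, and $\sum_z w(x,y,z)=1$ for $x\ne y$.

For $S\subseteq V$ of odd size, choose a pointed matching of $W=V\setminus S$ uniformly at random. Equivalently, pair up $W$ uniformly, and independently give each pair $xy$ the pointer $z$ with probability $w(x,y,z)$. Let $p(S)$ be the probability that the result is acyclic. By Lemma 5(a),
$$\tau(H)=\lambda^{(n-1)/2}\,(n-2)!!\;p(\{v\}). \tag{4}$$

We shall prove that
$$p(S)=(1+O(\varepsilon))\,\kappa\,|S|/n\qquad\text{whenever }|S|\le2\varepsilon n. \tag{5}$$
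A sieve proves this for large $S$. An exploration argument then carries it down to $|S|=1$.

### 6.1 Large sets

**Lemma 8.** *Estimate (5) holds when $\varepsilon n\le|S|\le2\varepsilon n$.*

*Proof.* Put $s=|S|$, $m=|W|$ and $L=\lfloor n^{3/10}\rfloor$.

**Step 1: a transfer matrix.** Define a symmetric matrix indexed by $W$ by
$$K(x,x')=\frac1m\sum_{y\in W}w(x,y,x').$$
Its entries lie in $[0,1/m]$. Let $\xi$ be the constant unit vector, and write $K=\xi\xi^{\mathsf T}-D$. The matrix $D$ is symmetric with nonnegative entries, and its row sum at $x$ is
$$\frac1m\Bigl(1+s-\sum_{y,z\in S}w(x,y,z)\Bigr).$$
Hence $\|D\|=O(\varepsilon)$. Since $\sum_x\sum_{y,z\in S}w(x,y,z)\le s^2$, we also have
$$\alpha:=\xi^{\mathsf T}K\xi=1-s/n+O(\varepsilon^2).$$

By Weyl's inequality, $K$ has one eigenvalue $\rho=1+O(\varepsilon)$, and all its other eigenvalues are $O(\varepsilon)$. Let $c\xi+h$, with $h\perp\xi$, be a unit eigenvector for $\rho$. Projecting the eigenvalue equation onto $\xi^\perp$ gives $\|h\|=O(\varepsilon)$. Projecting it onto $\xi$ gives $\rho c=\alpha c-\xi^{\mathsf T}Dh$. Therefore
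$$\rho=1-s/n+O(\varepsilon^2),\qquad\rho^L\le\exp(-\Omega(n^{1/10})).$$

The bound on the entries gives $\rho^2\le\operatorname{tr}K^2\le1$. So the eigenvalues other than $\rho$ contribute $O(\varepsilon)$ to the following sum, and
$$\sum_{\ell=3}^L\frac{\operatorname{tr}K^\ell}{\ell}=-\log(1-\rho)-\rho-\frac{\rho^2}2+O(\varepsilon)=\log\frac ns-\frac32+O(\varepsilon). \tag{6}$$
The rows of $K$ have Euclidean norm at most $m^{-1/2}$, so $K^a(x,x')\le\rho^{a-2}/m$ for $a\ge2$. Thus
$$K^a(x,x')\le2\rho^a/m\qquad\text{for all }a\ge1. \tag{7}$$

**Step 2: the total weight of circuits.** Give a sequence $(x_1,y_1,\dots,x_\ell,y_\ell)$ in $W$ the weight $m^{-\ell}\prod_i w(x_i,y_i,x_{i+1})$, with indices modulo $\ell$. The total weight of these sequences is $\operatorname{tr}K^\ell$.

A *circuit* of length $\ell\ge2$ is such a sequence with distinct entries, taken up to the $\ell$ cyclic shifts of the index. Write $q(C)$ for the weight of a circuit $C$, and $\mu_\ell$ for the total weight of the circuits of length $\ell$.

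For $\ell=2$, the only coincidence of entries with nonzero weight is $y_1=y_2$. Its weight is $m^{-2}\sum_{x,y,x'\in W}w(x,y,x')^2=\alpha/\lambda$. Hence
$$2\mu_2=1-1/\lambda+O(\varepsilon).$$

For $\ell\ge3$, the sequences with one prescribed coincidence have weight zero or one of the following. The sums run over $W$, and $a,b\ge1$.

- For $x_i=x_j$: $\ \sum K^a(x,x)K^b(x,x)$.
- For $y_i=x_j$: $\ m^{-1}\sum w(x,y,x')K^a(x',y)K^b(y,x)$.
- For $y_i=y_{i+1}$: $\ m^{-2}\sum w(x,y,x')w(x',y,x'')K^{\ell-2}(x'',x)$.
- For $y_i=y_j$ with $i,j$ not consecutive: $\ m^{-2}\sum w(x,y,x')w(z,y,z')K^a(x',z)K^b(z',x)$.

Each is at most $4/m$, by (7) and because summing $w$ over any one argument gives at most 1. So $\ell\mu_\ell=\operatorname{tr}K^\ell-O(\ell^2/n)$ for $\ell\ge3$. Put $\mu=\sum_{\ell=2}^L\mu_\ell$. Since $L^2/n\le\varepsilon$, equation (6) gives
$$e^{-\mu}=(1+O(\varepsilon))\,\kappa s/n. \tag{8}$$

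From now on, all circuits have length at most $L$. By (7) we have $\ell\mu_\ell\le2\rho^\ell$, so
$$\sum_\ell\ell\mu_\ell=O(\varepsilon^{-1}),\qquad\sum_\ell\ell^2\mu_\ell=O(\varepsilon^{-2}). \tag{9}$$
The circuits of length $\ell$ through a given vertex $z$ have total weight at most
$$K^\ell(z,z)+m^{-1}\sum_{x,x'}w(x,z,x')K^{\ell-1}(x',x)=O(\rho^\ell/n).$$
Summing over $\ell$, squaring, and summing over $z$ gives
$$\Gamma:=\sum_{C\cap C'\ne\emptyset}q(C)q(C')=O(\varepsilon^{-2}/n). \tag{10}$$

**Step 3: the sieve.** A circuit *occurs* if each $x_iy_i$ is a pair with pointer $x_{i+1}$. By Lemma 5(b), the occurring circuits correspond to the cycles of $\phi$ of length at most $L$, and they are pairwise disjoint. Disjoint circuits $C_1,\dots,C_j$ of total length $k$ all occur with probability $\theta_k\prod_i q(C_i)$, where
$$\theta_k=\frac{m^k}{(m-1)(m-3)\cdots(m-2k+1)}.$$
For $k\le2n^{2/5}$ we have $\theta_k=1+O(k^2/n)$.

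A cycle of $\phi$ longer than $L$ contains a path of $L$ steps in $W$ that uses $L$ different pairs. The expected number of such paths is at most
$$\theta_L\sum_{x,x'}K^L(x,x')\le2m\rho^L=O(\varepsilon^2).$$
So $p(S)=\mathbb P(X=0)+O(\varepsilon^2)$, where $X$ is the number of occurring circuits.

Put $J=\lfloor n^{1/10}\rfloor$. Expand $\mu^j/j!$ as a sum over ordered $j$-tuples of circuits. To obtain $\mathbb E\binom Xj$ from it, discard the tuples that are not pairwise disjoint and insert the factors $\theta_k$. By (8), (9) and (10),
$$\sum_{j\le J+1}\left|\mathbb E\binom Xj-\frac{\mu^j}{j!}\right|\le\frac{\Gamma e^\mu}2+O\!\left(\frac{e^\mu}n\right)\left(\sum_\ell\ell^2\mu_\ell+\Bigl(\sum_\ell\ell\mu_\ell\Bigr)^2\right)=O\!\left(\frac{\varepsilon^{-3}}n\right)=O(\varepsilon^2).$$

By Bonferroni's inequalities, $\mathbb P(X=0)$ lies between the partial sums of $\sum_j(-1)^j\mathbb E\binom Xj$ ending at $J$ and at $J+1$. Since $\mu=O(\log n)$, the corresponding partial sums of $\sum_j(-\mu)^j/j!$ equal $e^{-\mu}+O(\varepsilon^2)$. Thus $p(S)=e^{-\mu}+O(\varepsilon^2)$, and (8) proves the lemma. ∎

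### 6.2 Exploring one path

Now let $s=|S|<\varepsilon n$, and put $R=\lfloor n^{3/5}\rfloor$. Choose $x_1\in W$ uniformly, independently of the pointed matching. At step $k$, reveal the partner $y_k$ of $x_k$ and their pointer $x_{k+1}$. Put
$$U_k=S\cup\{x_1,y_1,\dots,x_k,y_k\},\qquad u_k=|U_k|=s+2k,$$
with $U_j=S$ for $j\le0$. Stop with *success* if $x_{k+1}\in S$, and with *failure* if $x_{k+1}\in U_{k-1}\setminus S$. Otherwise continue. Failure means that $\phi$ has a cycle.

Let $A_k$ be the event that step $k$ is performed, and let $a_k=\mathbb P(A_k)$. Let $b_k$ and $d_k$ be the probabilities of success and of failure at step $k$. From now on $k$ ranges over $1,\dots,R$, so that $u_k\le2\varepsilon n$. Define
$$Q=\frac1n\sum_k b_k\,k\,u_k .$$

The next lemma says that the growth of $S$ on success almost exactly offsets its loss on failure.

**Lemma 9.** *We have $a_{R+1}\le Q/n$, and $\left|\sum_k b_ku_k-s\right|\le C_1Q$ for an absolute constant $C_1$.*

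*Proof.* Given $A_k$ and the history $x_1,y_1,\dots,x_k$, the vertex $y_k$ is uniform outside $U_{k-1}\cup\{x_k\}$. So for $z\ne x_k$, the conditional probability that $x_{k+1}=z$ is
$$\frac{1-\sum_{y\in U_{k-1}}w(x_k,y,z)}{n-u_k+1}\le\frac2n. \tag{11}$$
In particular,
$$a_k-a_{k+1}=b_k+d_k\le2a_ku_k/n\le a_k/2. \tag{12}$$

Let $Z$ be either $S$ or $U_{k-3}\setminus S$. We claim that
$$\mathbb E\Bigl[\mathbf 1_{A_k}\sum_{z\in Z}\sum_{y\in U_{k-1}}w(x_k,y,z)\Bigr]=O(a_k|Z|u_k/n). \tag{13}$$
If $k\ge3$, condition on $A_{k-2}$ and on the history up to $x_{k-2}$. If $k\le2$, do not condition. In either case $Z$ is now fixed. For $z\in Z$, consider the contribution of each $y\in U_{k-1}$ to the conditional expectation.

- Every $y$ other than $y_{k-1}$ is known before the draw that produces $x_k$. That draw gives each value with probability at most $2/n$. So $y$ contributes at most $(2/n)\sum_x w(x,y,z)\le2/n$.
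- For $k\ge2$, the triple $(x_{k-1},y_{k-1},x_k)$ takes the value $(x,y,x')$ with probability at most $(2/n)^2w(x,y,x')$. So $y_{k-1}$ contributes at most $4n^{-2}\sum_{x,y,x'}w(x,y,x')w(x',y,z)\le4/n$.

By (12), the event on which we conditioned has probability at most $4a_k$. This proves (13).

By (11) and (13), the probability that step $k$ is performed and $x_{k+1}\in Z$ is $(a_k|Z|/n)(1+O(u_k/n))$. The set $U_{k-1}\setminus U_{k-3}$ has at most four vertices. Hence
$$b_k=\frac{a_ks}n\Bigl(1+O\Bigl(\frac{u_k}n\Bigr)\Bigr),\qquad d_k=\frac{2ka_k}n\Bigl(1+O\Bigl(\frac{u_k}n\Bigr)\Bigr)+O\Bigl(\frac{a_k}n\Bigr). \tag{14}$$

In particular $b_k\ge a_ks/(2n)$, which gives
$$\frac s{n^2}\sum_k a_kku_k\le2Q,\qquad Q\ge\frac{b_1u_1}{n}\ge n^{-2}. \tag{15}$$
Also $d_k\ge ka_k/n$ once $k$ exceeds an absolute constant. Thus
$$a_{R+1}\le\exp(-\Omega(R^2/n))\le n^{-3}\le Q/n,$$
which is the first assertion.

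Summation by parts, together with (12) and (15), gives
$$\frac sn\sum_k a_k=\frac sn\Bigl(\sum_k k(a_k-a_{k+1})+Ra_{R+1}\Bigr)\le5Q. \tag{16}$$
Finally, $\sum_k(b_k+d_k)=1-a_{R+1}$, so
$$\sum_k b_ku_k-s=\sum_k(2kb_k-sd_k)-sa_{R+1}.$$
The main terms in (14) cancel, leaving $2kb_k-sd_k=O(sa_kku_k/n^2+sa_k/n)$. By (15) and (16), the right-hand side is $O(Q)$. ∎

### 6.3 Completing the proof

Let $C_0$ be the implied constant in Lemma 8, and put $C_2=C_1+1$. For $0\le s\le2\varepsilon n$, define
$$\eta(s)=C_0\varepsilon+C_2(2\varepsilon-s/n).$$
Then $\eta(s)=O(\varepsilon)$, and $0\le\eta(s)\le1$ for large $n$. We prove by downward induction on $s$ that every set $S$ of odd size $s\le2\varepsilon n$ satisfies
$$\left|\frac n\kappa\,p(S)-s\right|\le s\,\eta(s). \tag{17}$$

Lemma 8 covers the case $s\ge\varepsilon n$. For smaller $s$, run the exploration. Given the history of a success at step $k$, the unrevealed part is a uniform pointed matching of $V\setminus U_k$. It is acyclic exactly when the whole pointed matching is acyclic. Hence, for some $\vartheta\in[0,1]$,
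$$p(S)=\sum_k\mathbb E\bigl[\mathbf 1_{\text{success at step }k}\;p(U_k)\bigr]+\vartheta a_{R+1}.$$
The induction hypothesis applies to each $U_k$, and $\eta(u_k)=\eta(s)-2C_2k/n$. By Lemma 9,
$$\begin{aligned}
\left|\frac n\kappa\,p(S)-s\right|
&\le\sum_k b_ku_k\,\eta(u_k)+\Bigl|\sum_k b_ku_k-s\Bigr|+na_{R+1}\\
&\le\eta(s)(s+C_1Q)-2C_2Q+C_1Q+Q\\
&\le s\,\eta(s).
\end{aligned}$$

This proves (17), and hence (5). Taking $S=\{v\}$ and using (4) gives the formula in Theorem 4. The statement for Steiner triple systems follows by setting $\lambda=1$ and using Stirling's formula in the form $(n-2)!!=(\sqrt2+O(1/n))\,n^{(n-1)/2}e^{-n/2}$. ∎
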